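\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\uX}{\underline{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sC}{\mathscr{C}}
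\newcommand{\beps}{\bm{\epsilon}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Geo}{Geo}

\begin{document}

\title{Geometric stability conditions on Deligne--Mumford surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all geometric stability conditions with full support on an arbitrary projective Deligne--Mumford surface. When the surface is smooth, it follows that every tilt stability condition has the support property with respect to the Chen--Ruan cohomology. For root stacks we also find the exact range of the orbifold deformations of tilt stability, and we show that glued and tilt stability conditions lie in one connected component.
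\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a smooth projective surface, Bridgeland stability conditions \cite{Bri07} are obtained by tilting the category of coherent sheaves \cite{Bri08, AB13}. The construction makes sense on a Deligne--Mumford surface. There, however, the numerical class of a sheaf also records the actions of the stabilizers, and the Bogomolov inequality says nothing about this part of the class. Liu and Shen \cite{LS24} overcame the difficulty for the root stack of a smooth surface along a smooth curve: its tilt stability conditions have the support property with respect to the rational Chen--Ruan cohomology.

In this paper we remove all assumptions on the surface, and we replace the tilt central charges by a necessary and sufficient condition. Let $\cX$ be a projective Deligne--Mumford stack of dimension two over $\CC$. It may be singular, reducible or non-reduced, and its stabilizers are arbitrary, even at the generic points. Let $\Lambda$ be its numerical Grothendieck group, and let $\rk$ and $\deg$ be the rank and degree given by a generating sheaf and a polarization (Section \ref{surfaces}). We say that a stability condition has \emph{full support} if it has the support property with respect to $\Lambda$. We call it \emph{geometric} if all simple objects of $\Coh(\cX)$ are stable of phase one.

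\begin{theorem}[Theorem \ref{maintheorem}]\label{introA}
A homomorphism $Z\colon\Lambda\to\CC$ is the central charge of a geometric stability condition with full support if and only if the following hold.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item $Z(S)\in\RR_{<0}$ for every simple sheaf $S$.
\item There is $\gamma>0$ such that $\Im Z(T)\geq\gamma\deg T$ for every sheaf $T$ of dimension at most one.
\item There is $\eta>0$ such that $\Re Z(A)\geq\eta\rk A$ for every torsion free sheaf $A$ which is semistable for the slope $\mu=\Im Z/\rk$ and has $|\mu(A)|\leq\eta$.
\end{enumerate}
This stability condition is unique, its heart is the tilt of $\Coh(\cX)$ at $\mu=0$, and it satisfies a mass--Hom bound. These stability conditions form a non-empty contractible space.
\end{theorem}

The main theorem of \cite{LS24} is the root stack case of the following consequence.

\begin{corollary}[Corollary \ref{smooth}]
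On every smooth projective Deligne--Mumford surface, all tilt stability conditions, with real parameters and any positive volume, are Bridgeland stability conditions. They have the support property with respect to the Chen--Ruan cohomology.
\end{corollary}

We then turn to the root stack $\uX=\sqrt[n]{(X,C)}$ and to two questions raised in \cite{LS24}. The first concerns the deformations $Z_{B,H,t,\beps,\beps'}$ of the tilt central charge in the directions of the twisted sectors, see (\ref{family}). Liu and Shen obtain stability conditions for sufficiently small $\beps,\beps'\in\RR^{n-1}$ and ask for the optimal bounds. Consider the open simplex
$$\Delta=\{\beps\in\RR^{n-1}:\ \epsilon_k>-1\text{ for all }k,\ \ \epsilon_1+\dots+\epsilon_{n-1}<1\}.$$

\begin{theorem}[Theorem \ref{range}]
Let $t>\frac{(HC)^2}{2H^2}+\frac{|C^2|}{2}+|BC|$. Then $Z_{B,H,t,\beps,\beps'}$ is the central charge of a geometric stability condition with full support if and only if $(\beps,\beps')\in\Delta\times\Delta$. If $C$ has positive genus, this family does not extend continuously in $\Stab(\uX)$ to any boundary point of $\Delta\times\Delta$.
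\end{theorem}

The second question concerns the decomposition $D^b(\uX)=\langle D^b(C)\rho_1,\dots,D^b(C)\rho_{n-1},D^b(X)\rangle$. Liu and Shen expect the stability conditions glued along it, in the sense of \cite{CP10}, to have full support. They ask whether these lie in the same component as the tilt stability conditions. Write $\Stab^\dagger$ for the component that contains the tilt stability conditions.

\begin{theorem}[Theorem \ref{glued}]\label{introC}
Glue arbitrary numerical stability conditions on the copies of $D^b(C)$ with an element of $\Stab^\dagger(X)$. If the gluing condition holds with a positive margin, however small, then the result is a stability condition with full support. Whenever the result is a stability condition with full support, it lies in $\Stab^\dagger(\uX)$.
\end{theorem}

Several earlier results are close to ours. For smooth projective varieties of dimension two, the classification in Theorem \ref{introA} is due to Fu--Li--Zhao \cite{FLZ22} in Picard rank one and to Dell \cite{Del23} in general, and the contractibility is due to Rekuski \cite{Rek23}. Our proof that (Z1)--(Z3) are necessary follows their method, which goes back to \cite[Section 10]{Bri08}. Besides \cite{LS24}, particular families of stability conditions were constructed on Kleinian orbisurfaces \cite{LR22}, on certain local root stacks \cite{Nim26}, on normal surfaces \cite{Lan24} and on normal Deligne--Mumford surfaces \cite{JK26}. Liu and Mao \cite{LM26} develop tilt stability on singular schemes with a fixed polarization. Projective schemes of any dimension carry stability conditions \cite{Li26, LLL26}, and Cheng \cite{Che26} proved that these have full support. The point of Theorem \ref{introA} is that it decides, for every central charge on every stacky or singular surface, whether a geometric stability condition with full support exists. Criteria for the support property of glued stability conditions are given in \cite{EH26}, and Karube \cite{Kar24} compares glued and geometric stability conditions on blowups of surfaces.

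We now describe the proof of the support property. The argument of \cite{LS24} builds subobjects out of the parabolic structure, which a general stack does not have. We bound Hom spaces instead. For a vector bundle $W$ and an object $E$ of the tilted heart, we repeatedly divide $E$ by the image of a map from $W$. This shows that $\hom(W,E)$ is at most a constant times the mass of $E$, so $\chi(W,E)$ is bounded from above. Condition (Z1) places $-\Re Z$ in the interior of the cone spanned by the functionals $\chi(W,-)$, up to rank terms. Hence these one-sided bounds control the whole class of $E$. Mass--Hom bounds were introduced by Halpern-Leistner and Robotis \cite{HLR25}, and the idea of deducing full support from them is Cheng's \cite{Che26}.

For Theorem \ref{introC} we give one copy of $D^b(C)$ a very small mass and rotate its phases. This is inspired by the study of massless subcategories in \cite{BPPW22, HLR25}.

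\subsection{Outline of Paper}
Section \ref{section2} contains preliminaries. In Section \ref{section3} we prove two estimates for coherent sheaves. We construct the tilted pre-stability conditions in Section \ref{section4} and prove Theorem \ref{introA} in Section \ref{section5}. Section \ref{section6} treats root stacks.

\subsection{Notation and conventions}
We work over $\CC$, and sheaves are coherent. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$. For a central charge $Z$ we always put
$$u=-\Re Z,\qquad d=\Im Z.$$
The letter $M$ denotes a positive constant which depends only on the data fixed in the statement at hand. It may change from line to line.

\section{Preliminaries}\label{section2}

\subsection{Deligne--Mumford surfaces}\label{surfaces}
We refer to \cite{OS03, Kre09, Nir08} for the facts in this paragraph. Let $\cX$ be a two-dimensional closed substack of a smooth proper Deligne--Mumford stack with projective coarse space. Let $f\colon\cX\to\PP^2$ be the coarse moduli map followed by a finite morphism, and put $\OO(1)=f^*\OO(1)$. For a vector bundle $W$ the functor
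$$E\mapsto E_W:=f_*(W^\vee\otimes E)$$
is exact, and $\Ext^i(W,E)=\HH^i(\PP^2,E_W)$. We fix a generating vector bundle $V$. Then $E_V$ and $E$ have supports of the same dimension, and every sheaf is a quotient of some $V(-j)^{\oplus N}$.

Put $\rk E=\rank E_V$, $\deg_WE=c_1(E_W)$ and $\deg=\deg_V$. A sheaf is \emph{torsion} if it has dimension at most one, and \emph{torsion free} if it has no nonzero torsion subsheaf. If $E$ is torsion free, then so is $E_W$, by adjunction. A surjection $V(-j)^{\oplus N}\to W$ embeds $E_W$ in $E_V(j)^{\oplus N}$. Hence, for fixed $W$,
\begin{equation}\label{compare}
\rank E_W\leq M\rk E\ \text{ for all sheaves }E,\qquad \deg_WT\leq M\deg T\ \text{ for all torsion sheaves }T.
\end{equation}
By \cite{Nir08a} there is a sheaf $\omega$ with $\HH^2(\cX,E)^*\cong\Hom(E,\omega)$ for all sheaves $E$. It is torsion free, because $\HH^2$ vanishes on torsion sheaves.

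\subsection{The numerical lattice}

\begin{definition}
Let $\Lambda$ be the quotient of $K_0(\Coh(\cX))$ by the classes $v$ such that $\chi(W,v)=0$ for all vector bundles $W$.
\end{definition}

\begin{lemma}\label{lattice}
The group $\Lambda$ is free of finite rank. If $\cX$ is smooth, the orbifold Chern character identifies $\Lambda$ with the image of $K_0(\cX)$ in $\HH^*_{CR}(\cX,\CC)=\HH^*(\mathcal{IX},\CC)$.
\end{lemma}

\begin{proof}
Let $\cX$ be smooth. By Riemann--Roch \cite{Toe99}, the orbifold Chern character is an isomorphism from $K_0(\cX)_\CC$ to the complex Chow ring of the inertia stack $\mathcal{IX}$, and $\chi$ is given by integration against an invertible class. The components of $\mathcal{IX}$ have dimension at most two, so numerical and homological equivalence agree on them. This proves the second claim, and shows that $\Lambda_\CC$ is finite dimensional.

In general, resolution of singularities and the localization sequence give finitely many projective morphisms $g_j\colon\mathcal Y_j\to\cX$, with $\mathcal Y_j$ smooth of dimension at most two, whose pushforwards generate $K_0(\Coh(\cX))$. Since $\chi(W,Rg_{j*}v)=\chi(g_j^*W,v)$, the rank of $\Lambda$ is finite. So finitely many functionals $\chi(W,-)$ embed $\Lambda$ in some $\ZZ^N$.
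\end{proof}

We fix a norm on $\Lambda_\RR$. The functions $\rk$ and $\deg_W$ factor through $\Lambda$. A \emph{simple sheaf} is a simple object of $\Coh(\cX)$, that is, an irreducible representation of the stabilizer of a closed point. A simple sheaf $S$ has $0\leq\chi(W,S)\leq\rank W$ for all $W$. So the simple sheaves have only finitely many classes in $\Lambda$.

\subsection{Stable sheaves}

\begin{definition}
A homomorphism $Z\colon\Lambda\to\CC$ is \emph{positive} if it satisfies (Z1) and (Z2). It is \emph{admissible} if it also satisfies (Z3).
\end{definition}

The positive homomorphisms form a convex set, which contains $-\chi(V,-)+i\deg$. Let $Z$ be positive. Put $\mu=d/\rk$, with $\mu=+\infty$ on torsion sheaves. Harder--Narasimhan (HN) filtrations for $\mu$ exist, because $\Coh(\cX)$ is Noetherian and $\rk$ is integral; apply \cite[Proposition 4.10]{MS17} modulo zero-dimensional sheaves. The \emph{slopes} of a sheaf $A$ are the slopes of its HN factors. We write $A_{>c}\subset A$ for the part with slopes greater than $c$, and $A_{\leq c}=A/A_{>c}$.

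\subsection{Bridgeland stability conditions}
We use the terminology of \cite{Bri07, MS17}. A \emph{pre-stability condition} $\sigma$ is a stability function $Z$ with the HN property on the heart of a bounded $t$-structure. Its slicing is denoted by $\cP$ or $\cP_\sigma$. The \emph{mass} $m_\sigma(E)$ is the sum of $|Z|$ over the HN factors of $E$.

From now on, a \emph{stability condition} is a pre-stability condition with full support: $Z$ factors through the numerical Grothendieck group, and $\|E\|\leq M|Z(E)|$ for all semistable $E$. Then $\|E\|\leq Mm_\sigma(E)$ for all $E$, and each $\cP(\phi)$ has finite length. We write $\Stab(\cX)$ for the space of stability conditions and $\Geo(\cX)$ for the subspace of geometric ones.

\begin{theorem}[\cite{Bri07, Bri08, Bay19}]\label{deformation}
The map $\Stab(\cX)\to\Hom(\Lambda,\CC)$ is a local homeomorphism. If $\sigma=(Z,\cP)$ has support constant $M$ and $0<\delta<1/8$, then the ball $\|Z'-Z\|<\sin(\pi\delta)/M$ lifts continuously to stability conditions whose slicings are within distance $\delta$ of $\cP$. The mass and the extremal phases of an object are continuous on $\Stab(\cX)$.
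\end{theorem}

We need a substitute for the mass that makes sense before HN filtrations are known to exist. It comes from the HN polygon, as in \cite{Bay19}. For a stability function on an abelian category and an object $E$, put
$$a(E)=\sup\{u(F):F\subset E\}\in[0,\infty],\qquad b(E)=d(E)+2a(E)-u(E).$$
Each of $d(E)$, $a(E)$ and $|u(E)|$ is at most $b(E)$.

\begin{lemma}\label{polygon}
\begin{enumerate}
\item For $F\subset E$ we have $a(F)\leq a(E)\leq a(F)+a(E/F)$ and $a(E/F)\leq a(E)-u(F)$.
\item Suppose that for all $E$ and all $c\in\RR$, the subobjects $F\subset E$ with $u(F)\geq c$ have finitely many classes. Then HN filtrations exist.
\item If HN filtrations exist, then $m_\sigma(E)\leq b(E)\leq 2m_\sigma(E)$ and $a(E)\leq m_\sigma(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. A subobject $F\subset E$ with $\phi(F)\geq\phi(E)$ has $u(F)\geq\min(0,u(E))$. In (2), therefore, such subobjects have finitely many phases, and so do the quotients of phase at most $\phi(E)$. Now apply \cite[Proposition 2.4]{Bri07}. For (3), note that $a=\max(0,u)$ on semistable objects. If $E_j$ are the HN factors of $E$, then (1) gives $a(E)=\sum\max(0,u(E_j))$. So $b(E)=\sum(d(E_j)+|u(E_j)|)$.
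\end{proof}

The next two lemmas are standard.

\begin{lemma}\label{open}
Let $\sigma\in\Geo(\cX)$. For small $\delta>0$, no simple sheaf is an extension of two nonzero objects of $\cP([1-2\delta,1+2\delta])$. Consequently, a stability condition near $\sigma$ is geometric if its central charge is real on simple sheaves.
\end{lemma}

\begin{proof}
Let $\delta\leq1/8$, and let a simple sheaf $S$ be such an extension. The HN factors of the two objects have $|Z|\leq\sqrt2\,|Z(S)|$, so their classes lie in a fixed finite set. For small $\delta$ they all have phase one, which contradicts the stability of $S$. Hence $S$ is stable for every stability condition within distance $\delta$ of $\sigma$.
\end{proof}

\begin{lemma}\label{unique}
Two pre-stability conditions $(Z,\cP)$ and $(Z,\cP')$ with $\cP'((0,1])\subset\cP((-\frac12,\frac32])$ are equal.
\end{lemma}

\begin{proof}
Taking orthogonals gives $\cP(>\frac12)\subset\cP'(>0)$ and $\cP(\leq\frac12)\subset\cP'(\leq1)$. Let $E\in\cP'((0,1])$, and truncate it with respect to $\cP$. The object $E_{>1}$ is an extension of $E$ and $E_{\leq1}[-1]$. The object $E_{\leq0}$ is an extension of $E$ and $E_{>0}[1]$. So both lie in $\cP'((0,1])$. If nonzero, their central charges would have phases in $(1,\frac32]$ and $(-\frac12,0]$ respectively. Hence both vanish, and the two hearts agree.
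\end{proof}

\section{Calculation on Deligne--Mumford surfaces}\label{section3}

In this section $Z$ is a fixed positive homomorphism.

\subsection{Cohomology of sheaves with bounded slopes}
We prove a linear estimate of Le Potier--Simpson type; compare \cite[Section 3.3]{HL10}. The slope $\mu$ need not come from a polarization, so we argue directly.

\begin{lemma}\label{filtration}
Fix a sheaf $U$ and a homomorphism $\xi\colon\Lambda\to\RR$ which is nonnegative on torsion sheaves.
\begin{enumerate}
\item We have $\xi(A)\geq-M\rk A$ for all $N$ and all quotients $A$ of $U^{\oplus N}$.
\item If $U$ is torsion free, then $\xi(A)\leq M\rk A$ for all $N$ and all $A\subset U^{\oplus N}$.
\item If $\xi$ vanishes on torsion sheaves, then $|\xi(A)|\leq M\rk A$ for all sheaves $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the rank, $U/U_{\mathrm{tor}}$ has a finite filtration with torsion free factors $U_j$ whose proper quotients are all torsion. In (1), $A$ inherits a filtration in which each factor is torsion or equal to some $U_j$. At most $\rk A$ factors are of the second kind. In (2), $A$ inherits a filtration with at most $\rk A$ nonzero factors $U'\subset U_j$, and $\xi(U')\leq\xi(U_j)$. In (3) we have $\xi(A)=\xi(A(j))$ for all $j$, so we apply (1) to $U=V$ and $\pm\xi$.
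\end{proof}

\begin{proposition}\label{LPS}
Fix a vector bundle $W$ and $c\geq0$.
\begin{enumerate}
\item If $A$ is torsion free with slopes at most $c$, then $\hom(W,A)\leq M\rk A$.
\item If $A$ is a sheaf with slopes at least $-c$, then $\ext^2(W,A)\leq M\rk A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (Z2) and (\ref{compare}), there is $c'>0$ such that $\xi=c'd-\deg_W$ is nonnegative on torsion sheaves. If $I$ is torsion free, a general linear form gives an injection $I\to I(1)$ whose cokernel is torsion of degree $\rk I$. Hence
\begin{equation}\label{twist}
d(I(k))\geq d(I)+k\gamma\rk I\qquad(k\geq0).
\end{equation}
Below, $\ell\subset\PP^2$ is a general line.

(1) We may replace $A$ by the image of $\Hom(W,A)\otimes W\to A$. Lemma \ref{filtration}(1) then gives $\deg_WA=c'd(A)-\xi(A)\leq M\rk A$. Fix $j_0\geq0$ such that $W_W(j_0)$ is globally generated. Then $A_W(j_0)|_\ell$ is a globally generated vector bundle. So for all $j\geq 0$,
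$$h^0(A_W(-j)|_\ell)\leq h^0(A_W(j_0)|_\ell)=\deg_WA+(j_0+1)\rank A_W\leq M\rk A.$$
The image of a nonzero map $W(k)\to A$ is $I(k)$, where $I$ is a torsion free quotient of $W$. By (\ref{twist}) and Lemma \ref{filtration}(1), we get $c\geq\mu(I(k))\geq k\gamma-M$. So $h^0(A_W(-k))=0$ for some $k$ independent of $A$. Therefore $h^0(A_W)\leq\sum_{j=0}^{k-1}h^0(A_W(-j)|_\ell)\leq M\rk A$.

(2) Put $U=W\otimes\omega$, so that $\ext^2(W,A)=\hom(A,U)$. We may replace $A$ by its image in $\Hom(A,U)^*\otimes U$. Lemma \ref{filtration}(2) then gives $\deg_WA\geq-M\rk A$. Fix $j_0\geq0$ such that the torsion free sheaf $U_W$ embeds in a sum of copies of $\OO(j_0)$. Then $A_W|_\ell=\bigoplus\OO(a_i)$ with all $a_i\leq j_0$. So for all $j\geq0$,
$$h^1(A_W(j)|_\ell)\leq\sum_i(j_0-a_i)\leq M\rk A.$$
The image of a nonzero map $A(k)\to U$ has slope at least $k\gamma-c$ by (\ref{twist}), and at most $M$ by Lemma \ref{filtration}(2). So $h^2(A_W(k))=0$ for some $k$ independent of $A$. Therefore $h^2(A_W)\leq\sum_{j=1}^kh^1(A_W(j)|_\ell)\leq M\rk A$.
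\end{proof}

\subsection{The cone of vector bundles}

\begin{lemma}\label{cone}
Let $\xi\colon\Lambda\to\RR$ be positive on all simple sheaves. Then $\xi=\sum_jc_j\chi(W_j,-)+\xi_0$, where the sum is finite, $c_j>0$, the $W_j$ are vector bundles, and $\xi_0$ vanishes on torsion sheaves.
\end{lemma}

\begin{proof}
The simple sheaves have finitely many classes, so such $\xi$ form an open convex cone. We may therefore assume that $\xi$ is rational. After scaling, $\xi=\chi(W_0,-)-\chi(W_1,-)$ for vector bundles $W_0,W_1$. Let $k\geq\rank W_1+2$, and put $P=W_1(-j)^{\oplus(k+1)}$ and $Q=W_0^{\oplus k}$. Every simple sheaf $S$ satisfies
$$\hom(Q,S)-\hom(P,S)=k\xi(S)-\hom(W_1,S)\geq2.$$
Take $j$ so large that $f_*(P^\vee\otimes Q)$ is globally generated. For a closed point $x$ with stabilizer $G_x$, the map $\Hom(P,Q)\to\Hom_{G_x}(P|_x,Q|_x)$ is then surjective. The target is a product of matrix spaces, one for each irreducible representation of $G_x$. By the inequality above, the non-injective maps have codimension at least three in it. Since $\dim\cX=2$, a general map $P\to Q$ is injective on every fiber. Its cokernel $W'$ is a vector bundle.

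For a torsion sheaf $T$, the function $l\mapsto\chi(W_1(-l),T)$ is affine linear. Hence
$$\chi(W',T)+\chi(W_1(-j(k+1)),T)=k\chi(W_0,T)-k\chi(W_1,T)=k\xi(T).\qedhere$$
\end{proof}

For a complex $E$ with cohomology in degrees $-1$ and $0$, put $r(E)=\rk\cH^{-1}(E)+\rk\cH^0(E)$.

\begin{proposition}\label{basic}
There are a vector bundle $W_Z$ and a constant $\theta>0$ such that every such complex satisfies
$$u(E)+\theta\|E\|\leq M\big(\hom(W_Z,E)+\ext^2(W_Z,E)+r(E)\big).$$
\end{proposition}

\begin{proof}
We may assume that $\|v\|=\max_i|\xi_i(v)|$ for finitely many functionals $\xi_i$. By (Z1), for small $\theta$ all the functionals $u\pm\theta\xi_i$ are positive on simple sheaves. Apply Lemma \ref{cone} to each of them, and let $W_Z$ be the direct sum of all the bundles that occur. We have $\Ext^i(W,E)=0$ unless $-1\leq i\leq2$, so $\chi(W,E)\leq\hom(W,E)+\ext^2(W,E)$. The terms $\xi_0(E)$ are at most $Mr(E)$ by Lemma \ref{filtration}(3).
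\end{proof}

\begin{corollary}\label{bounded}
Fix $c\geq0$. Every torsion free sheaf $A$ with slopes in $[-c,c]$ satisfies $u(A)+\theta\|A\|\leq M\rk A$. In particular, $Z+t\rk$ is admissible for all $t\gg0$.
\end{corollary}

\begin{proof}
Combine Propositions \ref{LPS} and \ref{basic}.
\end{proof}

\section{Construction of stability conditions}\label{section4}

In this section $Z$ is admissible and $\eta$ is as in (Z3). Summing over HN factors gives
\begin{equation}\label{LP}
u(A)\leq-\eta\rk A\quad\text{for every torsion free sheaf $A$ with slopes in }[-\eta,\eta].
\end{equation}

\begin{definition}
Let $\cT_Z$ be the category of sheaves whose slopes are all positive, and let $\cF_Z$ be the category of torsion free sheaves whose slopes are all at most zero. We write $\cA=\cA_Z=\langle\cF_Z[1],\cT_Z\rangle$ for the tilted heart, and $\sigma_Z=(Z,\cA_Z)$.
\end{definition}

We have $d\geq0$ on $\cA$. If $E\neq0$ and $d(E)=0$, then $\cH^0(E)$ has finite length and all slopes of $\cH^{-1}(E)$ are zero. So $u(E)>0$ by (Z1) and (\ref{LP}). Thus $Z$ is a stability function on $\cA$. For a fixed vector bundle $W$ and $E\in\cA$, Proposition \ref{LPS} gives
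\begin{equation}\label{outer}
\ext^{-1}(W,E)+\ext^2(W,E)=\hom(W,\cH^{-1}(E))+\ext^2(W,\cH^0(E))\leq Mr(E).
\end{equation}

\begin{lemma}\label{ranks}
Every $E\in\cA$ satisfies $\eta\, r(E)\leq b(E)$.
\end{lemma}

\begin{proof}
Let $K=\cH^{-1}(E)_{>-\eta}$ and $Q=\cH^0(E)_{\leq\eta}$. Then $K[1]$ is a subobject of $E$ and $Q$ is a quotient of $E$. By (\ref{LP}), we have $\eta\rk K\leq a(E)$ and $\eta\rk Q\leq-u(Q)\leq a(E)-u(E)$. The other HN factors of the cohomology sheaves have $|\mu|\geq\eta$, so their total rank is at most $d(E)/\eta$.
\end{proof}

\begin{proposition}\label{sub}
Fix $E\in\cA$ and a vector bundle $W$. Then $a(E)<\infty$, and every subobject $F\subset E$ satisfies
$$\|F\|+\ext^1(W,F)\leq M\big(1+\max(0,-u(F))\big).$$
\end{proposition}

\begin{proof}
We have $\hom(W,F)\leq\hom(W,E)+\ext^{-1}(W,E/F)$ and $r(E/F)\leq r(E)+r(F)$. So (\ref{outer}) gives
\begin{equation}\label{sub1}
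\ext^i(W,F)\leq M(1+r(F))\qquad(i\neq1).
\end{equation}
Taking $W=W_Z$ and using Proposition \ref{basic}, we obtain
\begin{equation}\label{sub2}
u(F)+\theta\|F\|\leq M(1+r(F)).
\end{equation}
Let $F'\subset F$ be the kernel of $F\to\cH^0(F)_{\leq\eta}$. Then $u(F)\leq u(F')$ by (\ref{LP}), and $r(F')\leq r(E)+d(E)/\eta$. Applying (\ref{sub2}) to $F'$ shows that $a(E)<\infty$.

Lemma \ref{ranks} now gives $\eta\, r(F)\leq d(E)+2a(E)-u(F)$. Together with (\ref{sub2}), this bounds $\|F\|$ as claimed. The bound for $\ext^1(W,F)$ follows from (\ref{sub1}) and $|\chi(W,F)|\leq M\|F\|$.
\end{proof}

\begin{corollary}\label{pre}
For every admissible $Z$, the pair $\sigma_Z$ is a geometric pre-stability condition.
\end{corollary}

\begin{proof}
The HN property follows from Proposition \ref{sub} and Lemma \ref{polygon}(2). Let $S$ be a simple sheaf. A subobject of $S$ in $\cA$ is a sheaf in $\cT_Z$ with $d=0$, so it has finite length. The kernel of its map to $S$ in $\Coh(\cX)$ lies in $\cF_Z$, and therefore vanishes. So $S$ is simple in $\cA$.
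\end{proof}

\section{Support property}\label{section5}

In this section we prove the main theorem.

\begin{theorem}\label{maintheorem}
The map $Z\mapsto\sigma_Z$ is a homeomorphism from the set of admissible homomorphisms onto $\Geo(\cX)$, and this space is non-empty and contractible. For each $\sigma\in\Geo(\cX)$ and each vector bundle $W$ there is a constant $M$ such that
\begin{equation}\label{masshom}
\sum_i\ext^i(W,E)\leq Mm_\sigma(E)\qquad\text{for all }E\in D^b(\Coh(\cX)).
\end{equation}
\end{theorem}

By (\ref{outer}) and Lemma \ref{ranks}, the only term on the right side of Proposition \ref{basic} that is not yet under control is $\hom(W_Z,E)$. We first bound $\hom(W,E)$ for bundles $W$ that lie in the heart. We then reduce to this case by tilting at a lower slope.

\subsection{Bounding $\hom(W,E)$ for $W$ in the heart}

\begin{proposition}\label{inheart}
Fix an admissible $Z$ and a vector bundle $W\in\cT_Z$. Then $\hom(W,E)\leq Mb(E)$ for all $E\in\cA$.
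\end{proposition}

\begin{proof}
Let $I=W/F$ be a nonzero quotient of $W$ in $\cA$. Proposition \ref{sub} gives
$$\hom(W,I)\leq\hom(W,W)+\ext^1(W,F)\leq M\big(1+\max(0,u(I))\big).$$
It also shows that the quotients with $u(I)\leq1$ have finitely many classes. Each of them has $d(I)>0$ or $u(I)>0$. So there are $c,\delta>0$ such that $\xi=u+cd$ satisfies $\xi(I)\geq\max(\delta,u(I))$ for every nonzero quotient $I$. Hence $\hom(W,I)\leq M\xi(I)$.

Now define $0=F_0\subset F_1\subset\cdots\subset E$ by letting $F_{j+1}/F_j$ be the image of a nonzero map $W\to E/F_j$, as long as one exists. We have $j\delta\leq\xi(F_j)\leq a(E)+cd(E)$. So the process stops at some $F_N$, and $\Hom(W,E/F_N)=0$. Therefore
$$\hom(W,E)\leq\sum_j\hom(W,F_{j+1}/F_j)\leq M\xi(F_N)\leq M\big(a(E)+cd(E)\big).\qedhere$$
\end{proof}

\subsection{Bounding $\hom(W,E)$ for all $W$}

\begin{proposition}\label{allW}
Fix an admissible $Z$ and a vector bundle $W$. Then $\hom(W,E)\leq Mb(E)$ for all $E\in\cA$.
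\end{proposition}

\begin{proof}
Choose $c>0$ such that the slopes of $W$ exceed $-c$. By Corollary \ref{bounded}, there is $t>0$ with $u(A)\leq(t-1)\rk A$ for all torsion free $A$ with slopes in $[-c-1,1]$. Then $Z'=Z+(t+ic)\rk$ is admissible, with slope function $\mu+c$, and $W\in\cT_{Z'}$. We mark the data attached to $Z'$ by a prime. Slopes always refer to $\mu$.

\textbf{Step 1: Move $E$ into $\cA'$.}
Let $K=\cH^{-1}(E)_{>-c}$ and $G=E/K[1]$. Then $G\in\cA\cap\cA'$. We have $-u(K)\leq a(E)$, and $\rk K\leq Mb(E)$ by Lemma \ref{ranks}. So $\|K\|\leq Mb(E)$ by Corollary \ref{bounded}. Proposition \ref{LPS} gives
$$\hom(W,K[1])=\hom(W,K)+\ext^2(W,K)-\chi(W,K)\leq Mb(E).$$
Proposition \ref{inheart} gives $\hom(W,G)\leq Mb'(G)$. So it remains to show that $b'(G)\leq Mb(E)$. The bounds on $\|K\|$ and $r(E)$ already give $|Z'(G)|\leq Mb(E)$. By Lemma \ref{polygon}(1) they also give $a(G)\leq a(E)+u(K)\leq Mb(E)$.

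\textbf{Step 2: Bound $a'(G)$.}
Let $F\subset G$ in $\cA'$. The sheaf $Q=\cH^0(F)_{\leq0}$ has slopes in $(-c,0]$. So it is a quotient of $F$ in $\cA'$, and $u'(Q)\leq0$. The kernel $F_1$ of $F\to Q$ lies in $\cA\cap\cA'$. The cone of $F_1\to G$ lies in $\cA'$, and its $\cH^0$ is a quotient of $\cH^0(G)\in\cT_Z$. So this cone lies in $\cA$ too, and $F_1$ is a subobject of $G$ in $\cA$. Hence
$$u'(F)\leq u'(F_1)=u(F_1)-t\rk F_1\leq a(G)+t\rk\cH^{-1}(G)\leq Mb(E).\qedhere$$
\end{proof}

\begin{corollary}\label{support}
If $Z$ is admissible, then $\sigma_Z\in\Geo(\cX)$, and $\sigma_Z$ satisfies (\ref{masshom}).
\end{corollary}

\begin{proof}
Insert Proposition \ref{allW}, (\ref{outer}) and Lemma \ref{ranks} into Proposition \ref{basic}. This gives $\|E\|\leq Mb(E)$ for all $E\in\cA$, which is the support property by Lemma \ref{polygon}(3). We have now bounded $|\chi(W,E)|$, and $\ext^i(W,E)$ for $i\neq1$, by $Mb(E)$. So the same bound holds for $\ext^1(W,E)$. Summing over HN factors gives (\ref{masshom}).
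\end{proof}

\subsection{The geometric chamber}

\begin{proposition}\label{converse}
If $\sigma=(Z,\cP)\in\Geo(\cX)$, then $Z$ is admissible and $\sigma=\sigma_Z$.
\end{proposition}

\begin{proof}
Condition (Z1) is clear.

\textbf{Step 1: The heart is a tilt.}
Let $E$ be a stable object of phase in $(0,1]$ which is not a simple sheaf. For every simple sheaf $S$ we have $\Ext^{<0}(E,S)=0$ and $\Ext^{\leq0}(S,E)=0$. The first vanishing gives $\cH^i(E)=0$ for $i>0$. For $x\in\PP^2$, the complex $V\otimes\mathbf Lf^*\OO_x$ has cohomology of finite length, in nonpositive degrees. So the second vanishing gives $\Ext^{\leq0}(\OO_x,E_V)=0$, by adjunction. By Serre duality, $\Ext^{\geq2}(E_V,\OO_x)=0$ for all $x$. Hence $E_V$ is quasi-isomorphic to a complex of vector bundles in degrees $-1$ and $0$. It follows that $E$ has cohomology only in these degrees, and that $\cH^{-1}(E)$ is torsion free.

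These properties hold for simple sheaves and are preserved by extensions, so they hold on $\cP((0,1])$. By \cite[Lemma 1.1.2]{Pol07}, we have $\cP((0,1])=\langle\cF[1],\cT\rangle$ for a torsion pair $(\cT,\cF)$ in $\Coh(\cX)$. The sheaves in $\cF$ are torsion free. So all torsion sheaves lie in $\cT$, and $d\geq0$ on them.

\textbf{Step 2: Condition (Z2).}
By Theorem \ref{deformation} and Lemma \ref{open}, for small $\gamma>0$ the homomorphism $Z-i\gamma\deg$ is the central charge of an element of $\Geo(\cX)$. Step 1 for this element gives (Z2).

\textbf{Step 3: The heart is $\cA_Z$.}
The categories $\cT_Z$ and $\cF_Z$ are defined, since $Z$ is positive. We have $\cT_Z\cap\cF=0$, because $d\leq0$ on $\cF$. Hence $\cT_Z\subset\cT$. Suppose that $0\neq A\in\cT\cap\cF_Z$. Then $d(A)=0$, so $A\in\cP(1)$. A surjection from $A$ to a simple sheaf $S$ is an epimorphism in $\cP(1)$, because $S$ is stable. So its kernel is again a sheaf of positive rank in $\cP(1)$. Repeating this, we reach an object of $\cP(1)$ with $u<0$, which is absurd. Hence $\cT=\cT_Z$.

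\textbf{Step 4: Condition (Z3).}
As in Step 2, there is $\eta>0$ such that $Z-(\eta+i\nu)\rk$ is the central charge of an element of $\Geo(\cX)$ for all $|\nu|\leq\eta$. Let $A$ be torsion free and $\mu$-semistable of slope $\nu$. By Step 3, $A[1]$ lies in the heart of this element, and its central charge there is real. Hence $u(A)+\eta\rk A<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $\mathcal U$ be the set of admissible homomorphisms. Corollary \ref{support} and Proposition \ref{converse} give the bijection $\mathcal U\to\Geo(\cX)$ and the bound (\ref{masshom}). By Theorem \ref{deformation} and Lemma \ref{open}, the bijection is a homeomorphism, and $\mathcal U$ is open in the vector space of homomorphisms that are real on simple sheaves.

The open sets $\mathcal U-t\rk$ increase with $t$. By Corollary \ref{bounded}, their union is the non-empty convex set of positive homomorphisms. So the convex hull of any compact set $K\subset\mathcal U$ lies in $\mathcal U-t\rk$ for some $t\geq0$. We can then contract $K$ inside $\mathcal U$, first translating it by $t\rk$ and then moving along straight lines. Thus $\mathcal U$ is a weakly contractible manifold, and hence is contractible.
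\end{proof}

\subsection{Support property on the Chen--Ruan cohomology}

\begin{corollary}\label{smooth}
Let $\cX$ be smooth and connected, let $B,H\in\NS(\cX)_\RR$ with $H$ ample, and let $t>0$. Then
$$Z=-\ch_2^B+t\ch_0+iH\ch_1^B$$
is admissible. So the tilt stability condition $\sigma_Z$ is a Bridgeland stability condition, with the support property with respect to the image of $K_0(\cX)$ in $\HH^*_{CR}(\cX,\CC)$.
\end{corollary}

\begin{proof}
By \cite{KV04}, there is a finite flat cover $g\colon Y\to\cX$ by a smooth projective surface. The formula $\chi(g^*v\otimes W)=\chi(v\otimes g_*W)$ shows that $g^*$ preserves numerically trivial classes. So $Z$ factors through $\Lambda$, and (Z1) is clear. The inclusion $E\subset g_*g^*E$ and the ampleness of $g^*H$ give (Z2). The same inclusion gives $\rk\leq M\ch_0$ on sheaves.

In characteristic zero, $g^*$ preserves semistability for the slope $d/\ch_0$, because HN filtrations are unique and therefore descend. Let $A$ be torsion free and $\mu$-semistable with $|\mu(A)|\leq\eta$. Its HN factors for $d/\ch_0$ have slopes in $[-M\eta,M\eta]$. We apply the Hodge index theorem and the Bogomolov inequality on $Y$, which holds for real ample classes \cite{GKP16}, to the pullbacks of these factors. This gives $\ch_2^B(A)\leq\frac{(M\eta)^2}{2H^2}\ch_0(A)$. For small $\eta$ we get $u(A)\leq-\frac t2\ch_0(A)\leq-\eta\rk A$, which is (Z3). We conclude by Theorem \ref{maintheorem} and Lemma \ref{lattice}.
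\end{proof}

\section{Stability conditions on root stacks}\label{section6}

Let $X$ be a smooth projective surface and $C\subset X$ a smooth connected curve. Let $\pi\colon\uX=\uX_n\to X$ be the $n$-th root stack, and let $\sC$ be the divisor with $n\sC=\pi^*C$. Put $E_k=\pi_*(E(k\sC))$. By \cite{BV12}, this identifies $\Coh(\uX)$ with the category of chains
$$\cdots\to E_0\to E_1\to\cdots\to E_{n-1}\to E_n\to\cdots$$
in $\Coh(X)$ which are periodic, with $E_{k+n}=E_k(C)$, and in which each composite $E_k\to E_{k+n}$ is the canonical map. For $F\in\Coh(C)$ and $0\leq k\leq n-1$, let $F\rho_k$ be the pullback of $F$ to $\sC$, twisted by $\OO(-k\sC)$. Its chain has $F$ in position $k$ and zero in the other positions modulo $n$. The simple sheaves are $\OO_x$ for $x\notin C$ and $\OO_p\rho_k$ for $p\in C$. By \cite{IU15}, there is a semiorthogonal decomposition
\begin{equation}\label{sod}
D^b(\uX)=\langle D^b(C)\rho_1,\dots,D^b(C)\rho_{n-1},\pi^*D^b(X)\rangle.
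\end{equation}
It splits $\Lambda$ as $K_{\mathrm{num}}(C)^{\oplus(n-1)}\oplus K_{\mathrm{num}}(X)$. So $\Lambda$ is the lattice in the rational Chen--Ruan cohomology used in \cite{LS24}. We take $V=\bigoplus_{k=0}^{n-1}\OO(-k\sC)$. Then $\rk$ is a constant multiple of $\ch_0$.

\subsection{Deforming to orbifold directions}
For $1\leq k\leq n-1$, the projection of a class $E$ to the $k$-th component of (\ref{sod}) is $\mathrm{pr}_k(E)=G_k\rho_k$, where $G_k\in K_0(C)$ pushes forward to $[E_k]-[E_0]$. Fix $B,H\in\NS(X)_\RR$ with $H$ ample. With all Chern characters taken on $\uX$, the family of \cite{LS24} is
\begin{equation}\label{family}
Z_{B,H,t,\beps,\beps'}=-\Big(\ch_2^B+\sum_{k=1}^{n-1}\epsilon_k\ch_2\circ\,\mathrm{pr}_k\Big)+t\ch_0+iH\Big(\ch_1^B+\sum_{k=1}^{n-1}\epsilon_k'\ch_1\circ\,\mathrm{pr}_k\Big).
\end{equation}

\begin{theorem}\label{range}
Put $t_0=\frac{(HC)^2}{2H^2}+\frac{|C^2|}{2}+|BC|$.
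\begin{enumerate}
\item If (\ref{family}) is the central charge of an element of $\Geo(\uX)$, then $\beps,\beps'\in\Delta$.
\item If $t>t_0$, the converse holds.
\item If $t>t_0$ and $C$ has positive genus, the resulting family over $\Delta\times\Delta$ is closed in $\Stab(\uX)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $w_k=(1+\epsilon_k)/n$ for $k\geq1$ and $w_0=1-\sum_{k\geq1}w_k$. Define $w_k'$ from $\beps'$ in the same way. Then $\beps\in\Delta$ if and only if all $w_k$ are positive. Let $F$ have rank $r$ on $C$. We have $\ch(F\rho_k)=\ch(F\rho_0)\exp(-kC/n)$, and $\sum_k[F\rho_k]$ is the pullback of the class of $F$ on $X$. Hence
$$\ch_1(F\rho_k)=\frac{rC}{n},\qquad\ch_2(F\rho_k)=\frac{\ch_2(X,F)}{n}+\frac{n-1-2k}{2n^2}\,rC^2.$$
Writing $r_k$ for the rank of $G_k$ on $C$, we obtain
\begin{align*}
d(E)&=\sum_{k=0}^{n-1}w_k'\,H\ch_1^B(E_k),\\
u(E)&=\sum_{k=0}^{n-1}w_k\ch_2^B(E_k)+\sum_{k=1}^{n-1}r_k\Big(w_k\frac{n-1-2k}{2n}C^2+\big(w_k-\tfrac1n\big)BC\Big)-t\ch_0(E).
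\end{align*}
In particular $u(\OO_p\rho_k)=w_k$ and $d(\OO_C\rho_k)=w_k'HC$. These formulas show that (Z1) is equivalent to $\beps\in\Delta$, and that (Z2) is equivalent to $\beps'\in\Delta$. This proves (1).

(2) Let $A$ be torsion free and $\mu$-semistable, and put $\nu=d(A)/\ch_0(A)$. Every torsion free sheaf $A'$ on $\uX$ has $A'_k(-C)\subset A'_j\subset A'_k(C)$ for $0\leq j,k\leq n-1$. So $|d(A')-H\ch_1^B(A'_k)|\leq HC\ch_0(A')$. Each saturated subsheaf of $A_k$ equals $A_k'$ for a saturated subsheaf $A'\subset A$. Applying the inequality to $A'$ and $A/A'$, we see that the slopes of $A_k$ for $H\ch_1^B/\ch_0$ lie in $[\nu-HC,\nu+HC]$. Moreover $0\leq r_k\leq\ch_0(A)$. The Bogomolov inequality and the Hodge index theorem on $X$ now give
\begin{equation}\label{uniform}
u(A)\leq\Big(\frac{(|\nu|+HC)^2}{2H^2}+\frac{|C^2|}{2}+|BC|-t\Big)\ch_0(A).
\end{equation}
So (Z3) holds for $t>t_0$, and Theorem \ref{maintheorem} applies.

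(3) Suppose that members $\sigma_j$ of the family converge to $\sigma\in\Stab(\uX)$, and that the limiting parameters lie on the boundary of $\Delta\times\Delta$. The sheaves $\OO_p\rho_k$ are $\sigma$-semistable, so no $w_k$ tends to zero. Hence $w_k'\to0$ for some $k$.

Let $F$ be a semistable bundle on $C$, and let $A\subset F\rho_k$ be a subobject in the heart of $\sigma_j$. Then $A$ is a sheaf, and the kernel $K$ of the sheaf map $A\to F\rho_k$ is torsion free with slopes at most zero. So $A_{\mathrm{tor}}$ is a subsheaf of $F\rho_k$. On $\Coh(C)\rho_k$, the function $u$ is $w_k$ times the degree on $C$ plus a multiple of the rank on $C$. Hence $u(A_{\mathrm{tor}})\leq\max(0,u(F\rho_k))$.

The sheaf $\bar A=A/A_{\mathrm{tor}}$ contains $K$. For $A'\subset\bar A$ we have $A'/(A'\cap K)=F'\rho_k$, where $F'$ is a quotient of $A'_k|_C$. So $d(A')\leq w_k'HC\ch_0(A')$. Thus the slopes of $\bar A$ for $d/\ch_0$ lie in $(0,w_k'HC]$, and (\ref{uniform}) gives $u(\bar A)\leq0$ for large $j$.

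It follows that $a(F\rho_k)=\max(0,u(F\rho_k))$ for large $j$. So $m_{\sigma_j}(F\rho_k)\leq d(F\rho_k)+|u(F\rho_k)|$. In the limit we get $\|F\rho_k\|\leq Mm_\sigma(F\rho_k)\leq M|u(F\rho_k)|$. But $C$ has semistable bundles of every rank and degree. So we can keep $|u(F\rho_k)|\leq1$ while the rank of $F$ tends to infinity, which is a contradiction.
\end{proof}

When $C$ is rational, we do not decide whether the family extends across the faces $w_k'=0$. By (1), such an extension cannot be geometric.

\subsection{Glued stability conditions}
Let $\sigma_1,\dots,\sigma_n$ be stability conditions on the components of (\ref{sod}), with slicings $\cP_1,\dots,\cP_n$. For $s\geq0$ consider the condition
\begin{equation}\label{gluing}
\Hom\big(\cP_i(>-s),\cP_j(\leq1)\big)=0\qquad\text{for all }i<j.
\end{equation}
For $s=0$ this is the gluing condition of \cite[Section 2]{CP10}. Under it, the extension closure of the $n$ hearts is the heart of a bounded $t$-structure, and the projections to the components are $t$-exact. The \emph{glued pair} consists of this heart and the sum of the central charges of the projections. By Theorem \ref{maintheorem}, $\Geo(\uX)$ lies in a single connected component $\Stab^\dagger(\uX)$ of $\Stab(\uX)$.

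\begin{theorem}\label{glued}
Let $\sigma_1,\dots,\sigma_{n-1}\in\Stab(C)$ and $\sigma_n\in\Stab^\dagger(X)$ satisfy (\ref{gluing}) for $s=0$, and let $\sigma$ be the glued pair.
\begin{enumerate}
\item If (\ref{gluing}) holds for some $s>0$, then $\sigma\in\Stab(\uX)$.
\item If $\sigma\in\Stab(\uX)$, then $\sigma\in\Stab^\dagger(\uX)$.
\end{enumerate}
\end{theorem}

The proof is by induction on $n$. Let $n\geq2$. Deleting the terms $E_k$ with $k\equiv1$ modulo $n$ from a chain gives an exact functor $q\colon\Coh(\uX_n)\to\Coh(\uX_{n-1})$. It has a left adjoint $L$, which inserts $E_1:=E_0$, and a right adjoint $R$, which inserts $E_1:=E_2$. Both are exact, and $qL=qR=\mathrm{id}$. We use the same letters on derived categories.

The functor $L$ takes the components of (\ref{sod}) for $\uX_{n-1}$ to the last $n-1$ components for $\uX_n$. So $\cK:=\ker q=D^b(C)\rho_1$. There are triangles
$$LqE\to E\to\lambda E,\qquad\kappa E\to E\to RqE,$$
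where $\lambda$ and $\kappa$ are the left and right adjoints of the inclusion of $\cK$.

We call $\tau\in\Stab(\cK)$ and $\beta\in\Stab(\uX_{n-1})$ \emph{gluable} if $\Hom(\cP_\tau(>0),L\cP_\beta(\leq1))=0$. We then write $\tau*\beta$ for the glued pair; its central charge is $Z_\tau\circ\lambda+Z_\beta\circ q$. For $s\in\RR$, let $\tau[s]$ have central charge $\exp(-i\pi s)Z_\tau$ and slicing $\cP_\tau(\,\cdot+s)$.

\begin{lemma}\label{rotateout}
Let $\tau$ and $\beta$ be gluable. Then $\tau[s]*\beta\in\Stab(\uX)$ for all $s>0$, and it depends continuously on $s$. If $\tau*\beta\in\Stab(\uX)$, then this path is also continuous at $s=0$.
\end{lemma}

\begin{proof}
Fix $s>0$, and let $E$ lie in the glued heart. If $F\subset E$ and $u(F)\geq c$, then $u(\lambda F)\geq c-a(qE)$ and $u(qF)\geq c-a(\lambda E)$. So $b(\lambda F)$ and $b(qF)$ are bounded, and $F$ has finitely many possible classes. Lemma \ref{polygon}(2) gives the HN property.

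Since $LqE\subset E$, we have $a(qE)\leq a(E)$. Let $P\subset\lambda E$ be the part whose $\tau$-phases exceed one. Then $\Hom(P,LqE[1])=0$, so $P$ lifts to a subobject of $E$. The $\tau[s]$-phases of $\lambda E/P$ lie in $(0,1-s]$, so $a(\lambda E/P)\leq Md(E)$. Hence $a(\lambda E)\leq a(E)+Md(E)$. Therefore $\|E\|\leq M(b(\lambda E)+b(qE))\leq Mb(E)$, which is the support property.

Now let $s\geq0$ be such that $\tau[s]*\beta\in\Stab(\uX)$, and let $\cP$ be its slicing. The heart of $\tau[s]$ is closed under subobjects in the glued heart, so $\cP_{\tau[s]}(\phi)\subset\cP(\phi)$. Hence the heart of $\tau[s']*\beta$ lies in $\cP((-|s-s'|,1+|s-s'|])$. For $s'>0$ near $s$, Lemma \ref{unique} identifies $\tau[s']*\beta$ with the deformation of $\tau[s]*\beta$ given by Theorem \ref{deformation}.
\end{proof}

If $\tau[-1]$ and $\beta$ are gluable, then the heart of $\tau*\beta$ is the direct sum of the two hearts, and its slicing is
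\begin{equation}\label{split}
\cP(\phi)=\cP_\tau(\phi)\oplus L\cP_\beta(\phi).
\end{equation}
On such pairs, $\tau*\beta$ therefore depends continuously on $(\tau,\beta)$.

\subsection{A path to the geometric chamber}
In this subsection $\beta\in\Geo(\uX_{n-1})$ is fixed, and $\tau$ is slope stability on $\cK\cong D^b(C)$, with heart $\Coh(C)$ and central charge $-\deg_C+i\rank_C$. Put $\Gamma=\lambda R$.

\begin{lemma}\label{Gamma}
There is a constant $M_0$ such that $m_\tau(\Gamma F)\leq M_0m_\beta(F)$ for all $F\in D^b(\uX_{n-1})$.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $C$, and let $G\in\Coh(C)$. By Riemann--Roch, we have $\rank_C G\leq\chi(G(1))-\chi(G)$, $a(G)\leq h^0(G)+g\rank_C G$ and $-\deg_CG\leq h^1(G)+\rank_C G$. Hence
$$m_\tau(G)\leq M\sum_i\big(h^i(G)+h^i(G(1))\big).$$
The same holds for complexes, which on $C$ are direct sums of shifted sheaves. The pushforward of $\Gamma F$ to $X$ is the cone of $F_0\to F_1$. The cohomology of $F_0$, $F_1$, $F_0(1)$ and $F_1(1)$ is of the form $\Ext^*(W,F)$ for fixed line bundles $W$ on $\uX_{n-1}$. Now apply (\ref{masshom}).
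\end{proof}

Choose $0<\delta\leq1/8$ as in Lemma \ref{open} for $\beta$. Choose $\varepsilon>0$ with $12\varepsilon M_0\leq1$ and $2\varepsilon M_0\leq\sin(\pi\delta/2)$. Let $\varepsilon\tau$ be $\tau$ with its central charge multiplied by $\varepsilon$, and put
$$Z_s=\varepsilon Z_{\tau[s]}\circ\lambda+Z_\beta\circ q.$$
We call a stability condition $(Z_s,\cP)$ \emph{good} if for all $\phi$,
$$\text{(a)}\ \ \cP_{\tau[s]}(\phi)\subset\cP(\phi),\qquad\qquad\text{(b)}\ \ q\cP(\phi)\subset\cP_\beta([\phi-\delta,\phi+\delta]).$$

\begin{lemma}\label{apriori}
Let $(Z_s,\cP)$ be good. Then it has a support constant independent of $s$. Moreover,
\begin{equation}\label{LR}
L\cP_\beta(\psi)\subset\cP(\geq\psi-\delta/2),\qquad R\cP_\beta(\psi)\subset\cP(\leq\psi+\delta/2)
\end{equation}
for all $\psi$, and \textup{(b)} holds with $\delta/2$ in place of $\delta$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Bounding $\lambda E$.}
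Let $E\in\cP(\phi)$. By (a) and adjunction, $\lambda E\in\cP_{\tau[s]}(\geq\phi)$ and $\kappa E\in\cP_{\tau[s]}(\leq\phi)$. Take cohomology of the triangle $\kappa E\to\lambda E\to\Gamma qE$ with respect to the heart $\cP_{\tau[s]}((\phi,\phi+1])$. We find that the part of $\lambda E$ with phases greater than $\phi+1$ equals the corresponding part of $\Gamma qE$. The part $P$ of $\lambda E$ with phases in $(\phi,\phi+1]$ is a subobject of the corresponding part $P'$ of $\Gamma qE$. The rest of $\lambda E$ has phase $\phi$.

Write $\exp(-i\pi\phi)Z_{\tau[s]}=x+iy$. The part of phase $\phi$ contributes nothing to $y$ or to $m_\tau-x$. By Lemma \ref{polygon} in the heart above, $0\leq y(P)\leq m_\tau(P')$ and $m_\tau(P)-x(P)\leq y(P')+2a(P')\leq3m_\tau(P')$. With Lemma \ref{Gamma}, we get
\begin{equation}\label{xy}
|y(\lambda E)|\leq M_0m_\beta(qE),\qquad m_\tau(\lambda E)\leq x(\lambda E)+3M_0m_\beta(qE).
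\end{equation}

\textbf{Step 2: Support and the phase of $qE$.}
Put $z=\exp(-i\pi\phi)Z_\beta(qE)$. By (b), we have $\Re z\geq\frac34m_\beta(qE)$. So (\ref{xy}) gives
$$|Z_s(E)|=\Re z+\varepsilon x(\lambda E)\geq\tfrac12m_\beta(qE)+\varepsilon m_\tau(\lambda E).$$
This is the support property, with a constant independent of $s$. We also have $|\Im z|=\varepsilon|y(\lambda E)|\leq\sin(\pi\delta/2)|z|$. So if $qE\neq0$, the phase of $Z_\beta(qE)$ lies within $\delta/2$ of $\phi$.

\textbf{Step 3: Proof of (\ref{LR}).}
Let $0\neq F\in\cP_\beta(\psi)$. Let $E'\to LF\to E$ be the triangle in which $E$ is the last HN factor of $LF$, and suppose that its phase $\phi$ is less than $\psi$. Applying $q$ gives a triangle $qE'\to F\to qE$. Its second map is nonzero by adjunction, so $\psi\leq\phi+\delta$. The $\beta$-phases of $qE'$ are at least $\phi-\delta$ by (b). They are at most $\psi$, because $qE'$ is an extension of $F$ and $qE[-1]$. So the triangle is a short exact sequence in $\cP_\beta((\phi-\frac12,\phi+\frac12])$. As $F$ is semistable, the phase of $Z_\beta(qE)$ is at least $\psi$. By Step 2, $\phi\geq\psi-\delta/2$.

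The argument for $R$ is dual, using the first HN factor of $RF$. The last claim follows from (\ref{LR}) by adjunction.
\end{proof}

\begin{proposition}\label{path}
The pair $(\varepsilon\tau)[3]*\beta$ lies in $\Stab^\dagger(\uX)$.
\end{proposition}

\begin{proof}
Objects of $\cP_\tau(>2)$ have cohomology in degrees at most $-2$, and objects of $L\cP_\beta(\leq1)$ have cohomology in degrees at least $-1$. So $\tau[2]$ and $\beta$ are gluable. By Lemma \ref{rotateout} and (\ref{split}), $(\varepsilon\tau)[3]*\beta$ is a good stability condition with central charge $Z_3$.

\textbf{Step 1: Deform from $s=3$ to $s=0$.}
By Lemma \ref{apriori} and Theorem \ref{deformation}, there is $0<h\leq\delta/2$, independent of $s$, with the following property. Every good $(Z_s,\cP)$ deforms continuously to stability conditions $(Z_{s'},\cP')$ for $|s'-s|\leq h$, with $\cP'$ within distance $\delta/2$ of $\cP$. We claim that $(Z_{s'},\cP')$ is good. Condition (b) follows from the last claim of Lemma \ref{apriori}.

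For (a), let $K\in\cP_{\tau[s']}(\phi)$, and let $K_j$ be its HN factors for $\cP'$. Since $K\in\cP(\phi+s'-s)$, the $K_j$ lie in $\cP([\phi-\frac32\delta,\phi+\frac32\delta])$. So the objects $qK_j$ lie in $\cP_\beta([\phi-2\delta,\phi+2\delta])$. Their central charges add up to zero, so they all vanish, and $K_j\in\cK$. By (a) for $\cP$, the $K_j$ lie in $\cP_{\tau[s']}([\phi-2\delta,\phi+2\delta])$. They are thus the factors of a filtration of $K$ in the heart $\cP_{\tau[s']}((\phi-\frac12,\phi+\frac12])$, with decreasing phases. Since $K$ is $\tau[s']$-semistable, there is only one factor. This proves (a).

After finitely many steps we reach a good stability condition $(Z_0,\cP)$.

\textbf{Step 2: The endpoint is geometric.}
Let $S$ be a simple sheaf. Suppose first that $S=\OO_p\rho_1$. Then $S\in\cP(1)$ by (a). As in Step 1, its stable factors lie in $\cK$, and hence in $\cP_\tau(1)$. So $S$ is stable.

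Otherwise $qS$ is a simple sheaf. Then $LqS\to S$ is surjective and $S\to RqS$ is injective. So $\lambda S=T[1]\in\cP(2)$ and $\kappa S=T'[-1]\in\cP(0)$, where $T,T'\in\cK$ are sheaves of finite length. By (\ref{LR}), we get $S\in\cP([1-\delta,1+\delta])$.

Suppose that $S$ is not stable. Then there is a triangle $A\to S\to A'$ with $A,A'\in\cP([1-\delta,1+\delta])$ and both maps nonzero. By (b) and the choice of $\delta$, either $qA=0$ or $qA'=0$. In the first case $\Hom(A,S)=\Hom(A,\kappa S)=0$. In the second case $\Hom(S,A')=\Hom(\lambda S,A')=0$. Both are contradictions, so $S$ is stable. Its phase is one, because $Z_0(S)=\varepsilon Z_\tau(T[1])+Z_\beta(qS)$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glued}]
There is nothing to prove for $n=1$. Let $n\geq2$, and let $\sigma'$ be the pair glued from $\sigma_2,\dots,\sigma_n$ on $D^b(\uX_{n-1})$. Then $\sigma=\sigma_1*\sigma'$.

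(1) By induction $\sigma'\in\Stab(\uX_{n-1})$. By assumption $\sigma_1[-s]$ and $\sigma'$ are gluable. So Lemma \ref{rotateout} applies.

(2) The functor $L$ identifies the heart of $\sigma'$ with a Serre subcategory of the heart of $\sigma$. So $\sigma'$ inherits the HN property and the support property. By induction, $\sigma'\in\Stab^\dagger(\uX_{n-1})$. The space $\Stab(C)$ is connected \cite{Bri07, Mac07, Oka06}. Hence there is a path $(\tau_v,\beta_v)$, $0\leq v\leq1$, from $(\sigma_1,\sigma')$ to $(\varepsilon\tau,\beta)$.

The slicings along this path are at bounded distance from each other. So there is $s\geq3$ such that $\tau_v[s-1]$ and $\beta_v$ are gluable for all $v$. By (\ref{split}), the pairs $\tau_v[s]*\beta_v$ form a path from $\sigma_1[s]*\sigma'$ to $(\varepsilon\tau)[s]*\beta$. Lemma \ref{rotateout} joins the first endpoint to $\sigma$ and the second to $(\varepsilon\tau)[3]*\beta$. The theorem now follows from Proposition \ref{path}.
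\end{proof}

\end{document}
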